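\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[The Hopf invariant and elliptic $3$-manifolds]
{The Hopf invariant and contact structures on elliptic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gadgil's theorem that an elliptic
$3$-manifold $S^3/G$ carries a positive universally tight contact
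structure exactly when $G$ is conjugate in $SO(4)$ to a group
preserving the standard contact structure. The proof does not use the
classification of elliptic $3$-manifolds.

The argument rests on one observation: a map $S^3\to S^2$ of Hopf
invariant one cannot be invariant under a free action of a non-cyclic
finite group.
\end{abstract}


\maketitle

An \emph{elliptic $3$-manifold} is a quotient $M=S^3/G$, where $G$ is
a finite group of isometries acting freely. Such a group lies in
$SO(4)$, and we give $M$ the orientation inherited from $S^3$. A
contact structure on $M$ is \emph{universally tight} if its lift to
$S^3$ is tight.

The obvious source of such structures is the standard contact
structure on $S^3$, which descends to $M$ whenever $G$ preserves it.
By a theorem of Eliashberg~\cite{El}, every positive tight contact
structure on $S^3$ is isotopic to the standard one. However, the
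isotopy need not commute with $G$, so this does not by itself say which
quotients carry universally tight structures.

Gompf~\cite{Go} showed that the Poincar\'e homology sphere, with one of
its orientations, carries no positive one (see also~\cite{Ga1}). The
general answer was found by Gadgil~\cite{Ga2}, and our goal is to give
a simpler proof of it.

\begin{theorem}[Gadgil]\label{T:main}
An elliptic $3$-manifold $M=S^3/G$ has a positive universally tight
contact structure if and only if $G$ is conjugate in $SO(4)$ to a group
that preserves the standard contact structure on $S^3$.
\end{theorem}

As $M$ is oriented, the conjugating isometry has to preserve
orientation. The contact structure is not assumed to be co-orientable.

Gadgil's proof constructs an invariant of $M$, its equivariant framing,
and then goes through the seven families in Hopf's classification of
the groups $G$. For three families it finds an invariant contact
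structure from explicit generators. For the other four it passes to a
cover on which the Euler class vanishes and compares framings there.
Another route is through Massot's list of the Seifert manifolds that
carry universally tight contact structures~\cite{Ma}. This covers many
more manifolds, but relies on convex surface theory and on criteria for
the existence of transverse contact structures.

The idea of combining Eliashberg's theorem with the behaviour of
homotopy classes of plane fields under coverings is due to Gompf, and
it underlies Gadgil's proof as well as ours. What we add is that a
single linking number suffices. It shows that the \emph{right
multiplications} in $G$ that preserve a co-oriented positive tight
contact structure form a cyclic group, and this leads directly to an
axis that singles out an invariant standard structure. We need no
invariant of $M$, no Euler class and no list of the groups $G$. As
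in~\cite{Ga2}, we quote the theorems of Bennequin and Eliashberg and
the list of finite subgroups of $SO(3)$.

The same linking number gives the other two main results
of~\cite{Ga2}.

\begin{theorem}[Gadgil]\label{T:left}
Let $M=S^3/G$ be elliptic, with $G$ not cyclic. Then $G$ consists of
left multiplications by unit quaternions if and only if $M$ carries a
positive universally tight contact structure that is co-orientable and
has zero Euler class.
\end{theorem}

\begin{theorem}[Gadgil]\label{T:both}
Let $S^3/G$ be elliptic, and let $M$ be any $3$-manifold covered by
$S^3$ with $\pi_1(M)\cong G$. If each orientation of $M$ admits a
positive universally tight contact structure, then so does each
orientation of $S^3/G$, and $G$ is conjugate in $SO(4)$ to a group
preserving the standard contact structure.
\end{theorem}

\section{Preliminaries}

A contact structure $\xi$ on an oriented $3$-manifold is
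\emph{positive} if its local defining forms $\alpha$ satisfy
$\alpha\wedge d\alpha>0$. It is \emph{tight} if no embedded disc is
tangent to $\xi$ at every point of its boundary.

We regard $S^3$ as the set of unit quaternions in $\HH$, and $S^2$ as
the set of unit vectors in $\operatorname{Im}\HH=\R^3$. We identify
$\HH$ with $\C^2$ by $(z_1,z_2)\mapsto z_1+jz_2$, so that the complex
structure is right multiplication by $i$, and orient $S^3$ as the
boundary of the unit ball in $\C^2$.

\begin{example}
For $u\in S^2$, let $\xi_u$ be the plane field on $S^3$ orthogonal to
the vector field $V_u(x)=xu$. Then $\xi_i$ is the \emph{standard
contact structure}. It is positive, and it is tight by Bennequin's
theorem~\cite{Be}.
\end{example}

\begin{theorem}[Eliashberg~\cite{El}]\label{T:El}
If $\xi$ is a positive tight contact structure on $S^3$, then some
isotopy of $S^3$ carries $\xi$ to $\xi_i$.
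\end{theorem}

We only use the consequence that $\xi$ and $\xi_i$ are homotopic as
plane fields.

\section{Groups acting freely on $S^3$}

Each $g\in SO(4)$ has the form $g(x)=axb^{-1}$, where $a,b\in S^3$ are
unique up to a common sign. The formulas
$$\lambda(g)u=aua^{-1},\qquad \rho(g)u=bub^{-1}\qquad(u\in\R^3)$$
define surjective homomorphisms $\lambda,\rho:SO(4)\to SO(3)$. The
kernel of $\lambda$ is the group of right multiplications, the kernel
of $\rho$ is the group of left multiplications, and these meet in
$\{\pm1\}$.

A finite subgroup of $SO(3)$ is cyclic, dihedral, or isomorphic to
$A_4$, $S_4$ or $A_5$. So if it is not cyclic, it has even order and is
generated by its elements of orders $2$ and $3$. This yields the only
fact about free actions that we need. The fixed point argument in its
proof is classical, going back to Hopf~\cite{Ho1} (see~\cite{Sc}).

\begin{lemma}\label{L:group}
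Let $G\subset SO(4)$ be a finite group acting freely on $S^3$, with
$G\cap\ker\lambda\subset\{\pm1\}$. Then $G$ is cyclic or $\rho(G)$ is
trivial. In particular, $\rho(G)$ is cyclic.
\end{lemma}

\begin{proof}
If $\lambda(G)$ is cyclic then $G$ is abelian, so its elements have a
common eigenvector in $\R^4\otimes\C$. By freeness the eigenvalue
embeds $G$ in $\C^*$, and so $G$ is cyclic.

Suppose $\lambda(G)$ is not cyclic. Then $G$ has even order, so it
contains $-1$, the only involution in $SO(4)$ without fixed points on
$S^3$. Let $g(x)=axb^{-1}$ be an element of $G$ for which $\lambda(g)$
has order $p\in\{2,3\}$. Then $g^p=\pm1$, so $\rho(g)^p=1$. If
$\rho(g)\neq1$, then $\lambda(g)$ and $\rho(g)$ are both rotations
through $2\pi/p$, and hence are conjugate in $SO(3)$. This means that
$a=\pm xbx^{-1}$ for some $x\in S^3$, that is, $g(x)=\pm x$. As $g$ and
$-g$ are non-trivial elements of $G$, this contradicts freeness. Thus
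$\rho(g)=1$, and such elements $g$ generate $G$ together with $-1$.
\end{proof}

\section{Invariant standard structures}

For $g(x)=axb^{-1}$ we have $a(xu)b^{-1}=g(x)\,bub^{-1}$, that is,
\begin{equation}\label{E:push}
g_*V_u=V_{\rho(g)u}.
\end{equation}

\begin{lemma}\label{L:axis}
Let $G\subset SO(4)$ be finite. If $\rho(G)$ is trivial or has a
non-trivial cyclic normal subgroup, then $G$ is conjugate in $SO(4)$ to
a group preserving $\xi_i$.
\end{lemma}

\begin{proof}
A non-trivial cyclic group of rotations has a unique axis, which is
preserved by its normaliser. So in either case $\rho(G)$ preserves a
line $\R u$ with $u\in S^2$. Choose $k\in SO(4)$ with $\rho(k)u=i$.
By~\eqref{E:push}, each element of $kGk^{-1}$ takes $V_i$ to $\pm V_i$,
and hence preserves $\xi_i$.
\end{proof}

\section{The Hopf invariant and coverings}

The \emph{Hopf invariant} $h(F)$ of a smooth map $F:S^3\to S^2$ is the
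linking number of the oriented preimages of two regular values. It
depends only on the homotopy class of $F$, defines a homomorphism
$\pi_3(S^2)\to\Z$, and equals $\pm1$ for the Hopf fibrations
$x\mapsto\pm xix^{-1}$ (see~\cite{Ho2}).

\begin{lemma}\label{L:link}
Let $\pi:S^3\to X$ be a covering of oriented $3$-manifolds with deck
group $\Gamma$, and let $f:X\to S^2$ be smooth. Let $L$ be the preimage
under $f$ of a regular value, and let $m$ be the order of $[L]$ in
$H_1(X;\Z)$. Then $\abs{\Gamma}$ divides $m\,h(f\circ\pi)$.
\end{lemma}

\begin{proof}
Let $L'$ be the preimage of a second regular value, and choose an
integral $2$-chain $C$ transverse to $L'$ with $\partial C=mL$. The
full lift $\tilde C$ of $C$ to $S^3$ has boundary $m\,\pi^{-1}(L)$.
Each intersection of $C$ with $L'$ lifts to $\abs{\Gamma}$
intersections of the same sign, so
\[
m\,h(f\circ\pi)=\tilde C\cdot\pi^{-1}(L')=\abs{\Gamma}\,(C\cdot L').
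\qedhere
\]
\end{proof}

\begin{corollary}\label{C:cyclic}
If $h(f\circ\pi)=\pm1$, then $\Gamma$ is cyclic of order $m$.
\end{corollary}

\begin{proof}
The quotient $H_1(X;\Z)$ of $\Gamma$ has an element of order $m$, and
$\abs{\Gamma}$ divides $m$.
\end{proof}

\section{Obstructions to universally tight contact structures}

Since $S^3$ is simply connected, every plane field on it has a unit
normal vector field, unique up to sign.

\begin{proposition}\label{P:right}
Let $\xi$ be a positive tight contact structure on $S^3$ with unit
normal $n$. Then every finite group $H$ of right multiplications that
preserves $n$ is cyclic.
\end{proposition}

\begin{proof}
Define $F:S^3\to S^2$ by $F(x)=n(x)x^{-1}$. By Theorem~\ref{T:El}, $n$
is homotopic to $V_i$ or $-V_i$ through unit vector fields. So $F$ is
homotopic to one of the maps $x\mapsto\pm xix^{-1}$, and $h(F)=\pm1$.
If $x\mapsto xq$ belongs to $H$, then $n(xq)=n(x)q$, and so
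$F(xq)=F(x)$. Thus $F$ descends to a map $f:S^3/H\to S^2$, and
Corollary~\ref{C:cyclic} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $k\in SO(4)$ and $kGk^{-1}$ preserves $\xi_i$, then the positive
tight contact structure $k^*\xi_i$ is $G$-invariant and descends to
$M$.

Conversely, a positive universally tight contact structure on $M$
lifts to a $G$-invariant positive tight one on $S^3$. Let $n$ be a unit
normal to the lift. Each element of $G$ takes $n$ to $\pm n$, so the
stabiliser $G_0$ of $n$ has index at most $2$ in $G$. The subgroup
$H=G_0\cap\ker\lambda$ is normal in $G$, and it is cyclic by
Proposition~\ref{P:right}.

If $H\not\subset\{\pm1\}$, then $\rho(H)$ is a non-trivial cyclic
normal subgroup of $\rho(G)$. If $H\subset\{\pm1\}$, then $\rho(G_0)$
is cyclic by Lemma~\ref{L:group}. So either $\rho(G_0)$ is a
non-trivial cyclic normal subgroup of $\rho(G)$, or $\rho(G)$ has order
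at most $2$. In every case Lemma~\ref{L:axis} gives the result.
\end{proof}

This completes the proof of the main theorem. We turn to the two
companion results.

\begin{proof}[Proof of Theorem~\ref{T:left}]
If $G$ consists of left multiplications, it preserves $V_i$ and $V_j$.
Hence $\xi_i$ descends to $M$, with co-orientation $V_i$ and nowhere
vanishing section $V_j$.

Conversely, let $\xi$ be a contact structure on $M$ as in the
statement. As $\xi$ is co-orientable, $G$ preserves a unit normal to
its lift. Put $H=G\cap\ker\lambda$, and let $f:S^3/H\to S^2$ be the map
in the proof of Proposition~\ref{P:right}. Multiplying tangent vectors
at $x$ on the right by $x^{-1}$ identifies the lift of $\xi$ to $S^3/H$
with $f^*TS^2$. In the notation of Lemma~\ref{L:link}, the Euler class
of this bundle is Poincar\'e dual to $\pm2[L]$. This class vanishes, so
$\abs{H}=m\leq2$ by Corollary~\ref{C:cyclic}. Thus $H\subset\{\pm1\}$,
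and $\rho(G)$ is trivial by Lemma~\ref{L:group}.
\end{proof}

For Theorem~\ref{T:both} we need a version of
Proposition~\ref{P:right} for actions that are not assumed to be
linear.

\begin{proposition}\label{P:both}
Let $\pi:S^3\to X$ be a covering of oriented $3$-manifolds. If $X$
carries co-orientable universally tight contact structures $\xi_+$ and
$\xi_-$, one positive and one negative, then $\pi_1(X)$ is cyclic.
\end{proposition}

\begin{proof}
Choose vector fields $n_\pm$ on $X$ transverse to $\xi_\pm$. A framing
of $S^3$ turns their lifts into maps $S^3\to S^2$, with Hopf invariants
$h_\pm$ say. We claim that $\abs{h_+-h_-}=1$ for every framing.

Consider first the right-invariant framing. Here $h_+=\pm1$, as in
Proposition~\ref{P:right}. The map $x\mapsto\bar x$ reverses
orientation and takes $V_i$ to the field $x\mapsto-ix$. So by
Theorem~\ref{T:El} the lift of $n_-$ is homotopic to one of the fields
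$x\mapsto\pm ix$, and $h_-=0$. Any other framing with the same
orientation differs from this one by a map $A:S^3\to GL^+(3,\R)$. The
action of $GL^+(3,\R)$ on the sphere of rays in $\R^3$ induces a
homomorphism
$$\pi_3(GL^+(3,\R))\times\pi_3(S^2)\to\pi_3(S^2)$$
that is the identity on the second factor. Hence $A$ changes $h_+$ and
$h_-$ by the same amount. Negating a framing changes neither number, so
the claim follows.

Every closed oriented $3$-manifold is parallelisable~\cite{St}, so we
may use a framing lifted from $X$. Then both maps factor through $\pi$.
Let $e$ be the exponent of $H_1(X;\Z)$. By Lemma~\ref{L:link},
$\abs{\pi_1(X)}$ divides $eh_+$ and $eh_-$, and hence divides $e$. As
the quotient $H_1(X;\Z)$ of $\pi_1(X)$ has an element of order $e$, the
group $\pi_1(X)$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:both}]
Both contact structures become co-orientable on the cover of $M$
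corresponding to the commutator subgroup of $\pi_1(M)$. So $[G,G]$ is
cyclic by Proposition~\ref{P:both}. Hence $\rho(G)$ has cyclic
commutator subgroup. It is therefore abelian or has a non-trivial
cyclic normal subgroup, and in both cases Lemma~\ref{L:axis} applies to
$G$. The same reasoning applies to the conjugate of $G$ by
$x\mapsto\bar x$, which is isomorphic to $G$ and whose quotient is
$S^3/G$ with the opposite orientation. The first paragraph of the proof
of Theorem~\ref{T:main} now provides the two contact structures.
\end{proof}

\end{document}
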